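\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathptmx}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\DeclareMathOperator{\height}{height}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\ind}{ind}
\newcommand{\mm}{\mathfrak m}
\newcommand{\lex}{\mathrm{lex}}

\begin{document}

\title[Linear quotients and ideals of forest type]{Short proofs for componentwise linear quotients and ideals of forest type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Soleyman Jahan and Zheng showed that linear quotients pass from a monomial
ideal to all of its components. We prove this by writing down an admissible
order of each component and checking it directly. The argument uses no
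induction, no rearrangement of the generators and no result on the product
with the maximal ideal.

We also give a short self-contained proof of the other main theorem of their
paper, that monomial ideals of forest type are pretty clean. It covers the
ideals of forest type without a free variable, which are missed by the
argument in their preprint.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $S=K[x_1,\ldots,x_n]$ is a polynomial ring over a field $K$, with
graded maximal ideal $\mm$, and $I$ is a proper monomial ideal with minimal
monomial generating set $G(I)$. An order $u_1,\ldots,u_m$ of $G(I)$ is
\emph{admissible} if all the colon ideals $(u_1,\ldots,u_{i-1}):u_i$ are
generated by variables. Following Herzog and Takayama \cite{HT}, an ideal
with such an order is said to have \emph{linear quotients}. The
\emph{component} $I_{\langle d\rangle}$ is the ideal generated by the
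monomials of degree $d$ in $I$.

The main theorem of Soleyman Jahan and Zheng on this class of ideals
\cite[Theorem~2.7]{SZ}, published in \cite{SZ1}, says that if $I$ has linear
quotients, then so does every $I_{\langle d\rangle}$. Their proof has three
stages. A first induction rearranges an admissible order so that the degrees
increase. A second induction, which depends on the first, shows that $\mm I$
has linear quotients. These results reduce the theorem to ideals generated in
two consecutive degrees, and a comparison of exponents settles that case.
Shen \cite{Sh} follows the same plan for an analogue concerning
support-degrees. Sharifan and Varbaro \cite{SV} have a homological argument
which applies to graded ideals, but it yields the weaker conclusion that the
components have linear resolutions. For recent work on the converse of the
theorem see \cite{MS}.

In Section 2 we replace the three stages by a single verification. Starting
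from any admissible order, we sort the monomials of degree $d$ in $I$ by the
first generator that divides them, and break ties lexicographically.
Theorem~\ref{components} shows that the result is admissible. The point is
that the colon ideal $(u_1,\ldots,u_{i-1}):w$ is the same for all monomials
$w$ whose first divisor is $u_i$. The first divisor is the decomposition
function of \cite{HT}, and our order extends the one used for $\mm I$ in
\cite[Lemma~2.5]{SZ}. What we add is that it can be checked at once in every
degree, whatever admissible order one starts with.

Section 3 treats the second main result, \cite[Theorem~3.4]{SZ}: if $I$ is of
forest type, then $S/I$ is pretty clean. The proof in \cite{SZ} rests on a
theorem about pretty clean modules and regular elements, see
\cite[Theorem~2.1]{Rf}, and on the existence of a free variable. Such a
variable may fail to exist when $I$ is not squarefree. One can get around
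this by polarizing, at the cost of invoking \cite[Theorem~3.10]{So} on top of
the squarefree case, for which see \cite{Dr} and \cite[Theorem~5.3]{TV}. Our
proof of Theorem~\ref{forest} uses none of these results. We divide a leaf by
one variable to get a monomial $f$, and pass to $I:f$ and $(I,f)$. Splittings
of this kind occur in \cite[Proposition~3.3]{SZ} and are studied
systematically in \cite{Ra}. There the two resulting filtrations are placed
one after the other. We join them separately in each factor of the dimension
filtration of Schenzel \cite{Sc}, whose connection with pretty clean modules
is due to Herzog and Popescu \cite{HP}. The exchange of variables that makes
this possible is modelled on the exchange property of shedding faces, see
\cite{Wo}.

Sections 2 and 3 are independent of each other. The last section illustrates
both proofs and exhibits an ideal of forest type without a free variable.

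\section{Preliminaries and notation}

This section collects the definitions used below. We write $\deg_x u$ for the
exponent of the variable $x$ in the monomial $u$, and we set
$u:v=u/\gcd(u,v)$. If $I$ is generated by monomials $u_1,\ldots,u_m$, then
$I:v$ is generated by $u_1:v,\ldots,u_m:v$. Consequently a total order
$\prec$ of $G(I)$ is admissible if and only if it satisfies the following
condition.
\begin{enumerate}
\item[$(*)$] For all $v\prec w$ in $G(I)$ there are a variable $x$ dividing
$v:w$ and an element $v'\prec w$ of $G(I)$ dividing $xw$.
\end{enumerate}
The lexicographic order is taken with $x_1>\cdots>x_n$.

The monomial prime ideals are the ideals generated by a possibly empty set of
variables. The height of $I$ is the least number of variables generating an
ideal that contains $I$. We put $\height S=\infty$. The module $S/I$ is
\emph{pretty clean} \cite{HP} if there is a chain of monomial ideals
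$I=I_0\subset I_1\subset\cdots\subset I_r=S$ with $I_j/I_{j-1}\cong S/P_j$
for monomial primes $P_j$, such that $P_i\subsetneq P_j$ holds for no pair
$i<j$.

Consider a finite family of monomials $u_i$, with repetitions allowed. A
member $u_t$ is a \emph{leaf} if it is the only member, or if there is an
index $j\neq t$ with $\gcd(u_t,u_i)\mid\gcd(u_t,u_j)$ for all $i\neq t$. Such
a $u_j$ is a \emph{branch} of $u_t$. We call the family a \emph{forest} if
each nonempty subfamily has a leaf. The ideal $I$ is of \emph{forest type}
\cite{SZ} if $G(I)$ is a forest. Since subfamilies of forests are forests,
every ideal generated by a forest is of forest type.

\section{Components of ideals with linear quotients}

In this section $u_1,\ldots,u_m$ is an arbitrary admissible order of $G(I)$.
For a monomial $w\in I$ let $\ind(w)$ be the least $i$ with $u_i\mid w$. We
order the monomials of $I$ by
\[
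v\prec w\quad\Longleftrightarrow\quad
\ind(v)<\ind(w),\ \text{ or }\ \ind(v)=\ind(w)\text{ and }v>_{\lex}w.
\]

\begin{Theorem}\label{components}
If $I$ has linear quotients, then $I_{\langle d\rangle}$ has linear quotients
for every $d$. More precisely, $\prec$ is an admissible order of
$G(I_{\langle d\rangle})$.
\end{Theorem}

\begin{proof}
The set $G(I_{\langle d\rangle})$ consists of all monomials of degree $d$ in
$I$. We check $(*)$ for two such monomials $v\prec w$. Let $i=\ind(w)$ and
write $w=u_ia$.

Suppose first that $\ind(v)<i$, that is, $v\in J=(u_1,\ldots,u_{i-1})$. The
ideal $P=J:u_i$ is generated by variables, hence prime, and $a\notin P$
because $w\notin J$. Therefore
\[
J:w=P:a=P.
\]
Since $v:w$ lies in this ideal, it is divisible by a variable $x$ with
$xw\in J$. Thus $u_k\mid xw$ for some $k<i$. Here $u_k\neq xw$, since $u_i$
divides $xw$ but not $u_k$. As $xw$ has degree $d+1$, there is a monomial
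$v'$ of degree $d$ with $u_k\mid v'\mid xw$. Then $\ind(v')\leq k<i$, so
$v'\prec w$.

Suppose now that $\ind(v)=i$. Then $v=u_ib$ with $b>_{\lex}a$ and
$\deg b=\deg a$. Let $x_p$ be the first variable whose exponents in $a$ and
$b$ differ. Then $x_p$ divides $b:a=v:w$, and since the degrees agree, $a$ is
divisible by some $x_q$ with $q>p$. The monomial $v'=x_pw/x_q$ has degree $d$
and divides $x_pw$. It is a multiple of $u_i$ and $v'>_{\lex}w$, so
$v'\prec w$.
\end{proof}

In $(*)$ the monomial $xw$ divides $\lcm(v,w)$, so $v'$ is squarefree whenever
$v$ and $w$ are. An admissible order therefore stays admissible when it is
restricted to the squarefree generators. This gives two further statements of
\cite{SZ}.

\begin{Corollary}
If $I$ has linear quotients, then so do the ideal generated by all squarefree
monomials of $I$ and, for each $d$, the ideal generated by those of degree
$d$.
\end{Corollary}

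For squarefree $I$, the second assertion is Alexander dual to the
shellability of the pure skeletons of a shellable complex, due to Bj\"orner
and Wachs \cite[Theorem~2.9]{BW}.

\begin{Remark}
The fact that $\mm I$ has linear quotients was not needed above, but the same
order proves it. Note first that $u_{\ind(w)}$ has the least degree among the
generators dividing a monomial $w\in I$. Indeed, if $u_j\mid w$ and
$j>\ind(w)$, then $w/u_j$ is divisible by a variable
$x\in(u_1,\ldots,u_{j-1}):u_j$. Some $u_k$ with $k<j$ then properly divides
$xu_j$. Hence $u_k\mid w$ and $\deg u_k\leq\deg u_j$, and we repeat with
$u_k$.

Now let $v\prec w$ in $G(\mm I)$. Both $v/u_{\ind(v)}$ and $w/u_{\ind(w)}$
are variables. If $\ind(v)=\ind(w)$, then $v:w$ is a variable and $v'=v$
satisfies $(*)$. Otherwise choose $x$ as in the first case of the proof, put
$k=\ind(xw)$, and let $v'=yu_k$ for a variable $y$ dividing $xw/u_k$. Then
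$v'\prec w$. Moreover $v'\in G(\mm I)$, since it has the least degree among
the monomials of $\mm I$ dividing $xw$.
\end{Remark}

\section{Monomial ideals of forest type}

In this section we show that ideals of forest type are pretty clean. The
following lemma provides the induction step.

\begin{Lemma}\label{split}
Let $I$ be of forest type and not prime. Then there is a monomial $f$ such
that
\begin{enumerate}
\item[(a)] $I:f$ and $(I,f)$ are proper ideals of forest type which strictly
contain $I$;
\item[(b)] $\height(I:g)=\height((I,f):g)$ for every monomial $g$ with
$f\nmid g$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Since $I$ is not prime, the set $A$ of elements of $G(I)$ of degree at least
$2$ is nonempty. Let $u$ be a leaf of $A$. If $A=\{u\}$, let $x$ be any
variable dividing $u$. Otherwise let $v$ be a branch of $u$ and, using
$u\nmid v$, choose $x$ with $\deg_xv<\deg_xu$. In both cases
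\begin{equation}\label{top}
\deg_xw<\deg_xu\qquad\text{for all } w\in W=G(I)\setminus\{u\}.
\end{equation}
For $w\in A$ this follows from $\gcd(u,w)\mid v$, and every other $w$ is a
variable not dividing $u$. We set $f=u/x$.

(a) We have $f\neq1$, $f\notin I$ and $x\in(I:f)\setminus I$. So both ideals
are proper and strictly contain $I$. By \eqref{top}, replacing $u$ by $f$ in
$G(I)$ does not change the greatest common divisor of any two members. Hence
$(I,f)$ is generated by a forest. The map $w\mapsto w:f$ preserves
divisibility and commutes with greatest common divisors, so $I:f$ is
generated by a forest as well.

(b) We may assume $g\notin I$, since otherwise both sides are infinite. Let
$P$ be a monomial prime of least height containing $I:g$. The larger ideal
$(I,f):g$ is generated by $f:g$ and the monomials $w:g$ with $w\in W$. It
suffices to find a prime of the same height as $P$ which contains these.

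If $f:g\in P$, take $P$ itself. Suppose $f:g\notin P$. The monomial $u:g$
lies in $P$ and equals either $f:g$ or $x(f:g)$, so $x\in P$. Hence
$x\nmid f:g$, and by \eqref{top}, $x\nmid w:g$ for all $w\in W$. Each of these
$w:g$ is therefore divisible by a variable of $P$ other than $x$. Since
$f:g\neq1$, we obtain the required prime by replacing the generator $x$ of
$P$ by a variable dividing $f:g$.
\end{proof}

Let $D_h(I)$ be the $K$-span of the monomials $g$ with $\height(I:g)\geq h$.
It is an ideal, because $I:g\subseteq I:g'$ whenever $g\mid g'$. These ideals
form a chain
\begin{equation}\label{chain}
I=D_{n+1}(I)\subseteq D_n(I)\subseteq\cdots\subseteq D_0(I)=S.
\end{equation}
For $0\leq h\leq n$, the monomials $g$ with $\height(I:g)=h$ form a $K$-basis
of the factor $M_h(I)=D_h(I)/D_{h+1}(I)$.

\begin{Theorem}\label{forest}
The module $S/I$ is pretty clean for every ideal $I$ of forest type.
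\end{Theorem}

\begin{proof}
We claim that $M_h(I)$ has a finite filtration by $\mathbb Z^n$-graded
submodules whose factors are, up to shift, of the form $S/P$ with $P$ a
monomial prime of height $h$. Given the claim, \eqref{chain} refines to a
chain of monomial ideals with factors $S/P_j$ in which the heights of the
$P_j$ never increase. This proves the theorem.

We prove the claim by Noetherian induction, so we assume it for all proper
ideals of forest type strictly containing $I$. If $I$ is prime, then $M_h(I)$
is $S/I$ for $h=\height I$ and zero for all other $h$. If $I$ is not prime,
take $f$ as in Lemma~\ref{split} and put $J=(I,f)$. Since $(I:f):g=I:fg$, we
have $fD_k(I:f)\subseteq D_k(I)\subseteq D_k(J)$ for all $k$. This gives a
sequence of $S$-linear maps, $\mathbb Z^n$-graded up to shift,
\[
0\longrightarrow M_h(I:f)\overset{f}{\longrightarrow}M_h(I)
\longrightarrow M_h(J)\longrightarrow0.
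\]
The first map takes the basis of $M_h(I:f)$ bijectively onto the basis
monomials of $M_h(I)$ divisible by $f$. The second map sends these to zero,
and by Lemma~\ref{split}(b) it takes the remaining ones bijectively onto the
basis of $M_h(J)$. So the sequence is exact. By Lemma~\ref{split}(a) the two
outer modules have filtrations of the required kind, and hence so does
$M_h(I)$.
\end{proof}

\section{Some examples}

Our first example illustrates Theorem~\ref{components} for an admissible
order in which the degrees do not increase.

\begin{Example}
The order $xy,\,xz^2,\,yz$ is admissible for the ideal $I\subset K[x,y,z]$
generated by these monomials. With $x>y>z$, the resulting order of
$G(I_{\langle3\rangle})$ is
\[
x^2y,\ xy^2,\ xyz,\qquad xz^2,\qquad y^2z,\ yz^2.
\]
The successive colon ideals are $(x)$, $(x,y)$, $(y)$, $(x)$ and $(x,y)$.
\end{Example}

A variable is called \emph{free} in \cite{SZ} if it divides exactly one
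element of $G(I)$. The proof of Theorem 3.4 in that preprint begins by
choosing one. The next example shows why we work with the weaker property
\eqref{top}.

\begin{Example}
The ideal $I=(x^2y,xy^2)$ is of forest type, as is every ideal with two
monomial generators, but it has no free variable. Lemma~\ref{split} applies
to $I$ with $f=xy$, and then to $(xy)$ with $f=y$. We obtain the chain
$I\subset(xy)\subset(y)\subset S$, with primes $(x,y)$, $(x)$, $(y)$.
\end{Example}

The last example explains why the heights are treated one at a time.

\begin{Example}
For $I=(x^2,y^2,yz)$ we may take $f=x$. Then $I:f$ and $(I,f)$ both equal
$(x,y^2,yz)$, which has a pretty clean filtration with primes $(x,y,z)$,
$(x,y)$. Placing the two filtrations one after the other puts $(x,y)$ before
$(x,y,z)$, which is not allowed. The proof of Theorem~\ref{forest} gives
instead
\[
I\subset(I,xy)\subset(x^2,y)\subset(x,y)\subset S,
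\]
with primes $(x,y,z)$, $(x,y,z)$, $(x,y)$, $(x,y)$.
\end{Example}

\end{document}
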